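\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\dot{\mathcal{B}}}

\title[Damped wave equation with slowly decaying data]{A short proof of
existence for the semilinear damped wave equation with non-$L^2$ slowly
decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local and the small data global existence
theorems of Ikeda, Inui and Wakasugi for the damped wave equation with
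nonlinearity $u^p$ and data that decay like $L^r$ functions, $r>2$.
Several of their hypotheses turn out to be unnecessary.
The proof estimates the high frequencies in $L^2$ only and places the time
weight on one auxiliary $L^m$-based norm. The nonlinearity is then controlled
by the inequalities of H\"older and Bernstein.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge1$ and let $p\ge2$ be an integer. This paper concerns real-valued
solutions of
\begin{equation}\label{eq:ndw}
 \left\{
 \begin{alignedat}{2}
 &\partial_t^2u-\Delta u+\partial_tu=u^p, &\quad& t>0,\ x\in\R^n,\\
 &u(0,x)=u_0(x),\ \partial_tu(0,x)=u_1(x), &\quad& x\in\R^n.
 \end{alignedat}
 \right.
\end{equation}
Our purpose is to give a short proof of the existence theorems of Ikeda, Inui
and Wakasugi \cite{IkInWa25}, in which the data need not be square integrable.

Matsumura's estimates \cite{Ma76} show that damped waves decay like solutions
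of the heat equation. Accordingly, for the nonlinearity $|u|^p$ and rapidly
decaying data, the Fujita exponent $1+2/n$ separates small data global
existence from blow-up. This is due to Todorova and Yordanov \cite{ToYo01} and
Zhang \cite{Zh01}.

For data in $L^r(\R^n)$ with $r>1$, Weissler's theorem on the heat equation
\cite{We81} predicts small global solutions when $p\ge1+2r/n$. In the range
$r\le2$, results of this kind were obtained by Nakao and Ono \cite{NaOn93}, by
Ikehata and Ohta \cite{IkOh02}, and by Ikeda, Inui, Okamoto and Wakasugi
\cite{IkInOkWa19}. Slowly decaying data were also studied by Narazaki and
Nishihara \cite{NaNi08} in weighted $L^\infty$ spaces for $n\le3$, and by
Narazaki \cite{Na11} in modulation spaces.

The range $2<r<\infty$, in every dimension and including the critical power,
is the subject of \cite{IkInWa25}, and we know of no other treatment of the
theorems stated there. That paper uses $L^r$ estimates for the wave propagator
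with sharp loss of derivatives, Gagliardo--Nirenberg inequalities in Besov
spaces, and an iterated fractional Leibniz rule. It also needs a separate
function space for the nonlinearity, a case distinction on the regularity, and
several measurability lemmas. None of these appears below.

We keep the setting of \cite{IkInWa25}. Let $\D(t)$ be the Fourier multiplier
with symbol
\begin{equation}\label{eq:d}
 d(t,\xi):=e^{-t/2}\,\frac{\sinh(t\omega)}{\omega},\qquad
 \omega=\omega(\xi):=\sqrt{1/4-|\xi|^2},
\end{equation}
where $\omega$ is purely imaginary for $|\xi|>1/2$. Since
$\sinh(t\omega)/\omega$ is a power series in $t$ and $\omega^2$, the symbol is
smooth in $(t,\xi)$. Its derivatives grow at most polynomially in $\xi$, so
$\D(t)$ and $\partial_t\D(t)$ act on tempered distributions. By a solution of
\eqref{eq:ndw} on $[0,T)$ we mean a function $u\in C([0,T);\B^0_{r,2})$ that
satisfies
\begin{equation}\label{eq:sol}
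 u(t)=\D(t)(u_0+u_1)+\partial_t\D(t)u_0+\int_0^t\D(t-\tau)u(\tau)^p\,d\tau
\end{equation}
in that space. The homogeneous Besov spaces $\B^s_{q,2}$ are recalled in
Section~\ref{sec:not}.

\begin{theorem}\label{thm:lwp}
Let $n\ge1$, let $p\ge2$ be an integer, and let $r\in(2,\infty)$ and $s\in\R$
satisfy
\begin{itemize}
 \item[(i)] $s\ge n\left(\frac12-\frac1r\right)$,
 \item[(ii)] $p\le1+\frac{\min\{n,2\}}{n-2s}$ if $2s<n$.
\end{itemize}
Then, for all
\[
 u_0\in\B^s_{2,2}\cap\B^0_{r,2},\qquad u_1\in\B^{s-1}_{2,2}\cap\B^0_{r,2},
\]
there is $T>0$ such that \eqref{eq:ndw} has exactly one solution in
$C([0,T);\B^s_{2,2}\cap\B^0_{r,2})$.
\end{theorem}

\begin{theorem}\label{thm:gwp}
Let $n,p,r,s$ be as in Theorem~\ref{thm:lwp}, and suppose also that
\begin{equation}\label{eq:crit}
 p\ge1+\frac{2r}{n}.
\end{equation}
There is $\varepsilon_0>0$ with the following property. If the data in
Theorem~\ref{thm:lwp} satisfy
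\[
 \|(u_0,u_1)\|_Z:=\|u_0\|_{\dot B^s_{2,2}}+\|u_0\|_{\dot B^0_{r,2}}
 +\|u_1\|_{\dot B^{s-1}_{2,2}}+\|u_1\|_{\dot B^0_{r,2}}\le\varepsilon_0,
\]
then \eqref{eq:ndw} has exactly one solution in
$C([0,\infty);\B^s_{2,2}\cap\B^0_{r,2})$.
\end{theorem}

\begin{remark}\label{rem:compare}
\textup{(i)}
These statements contain \cite[Theorems 1.1 and 1.3]{IkInWa25}. There,
condition \textup{(i)} is assumed with strict inequality, and for $2s<n$ it is
assumed that $p<1+\frac{n}{n-2s}$ and $p\le1+\frac{2}{n-2s}$, which gives
\textup{(ii)}. The following further hypotheses of \cite{IkInWa25}, in which
$\beta=(n-1)(\frac12-\frac1r)$, are not needed:
\begin{itemize}
 \item the lower bound $p\ge\min\{\frac r2,1+\frac{r-2}{2s}\}$;
 \item condition \textup{(iii)} of their Theorem~1.1, which restricts $s$ and
 $p$ in terms of the derivative loss $\beta$;
 \item the finiteness and smallness of the high frequency part of
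 $(u_0,u_1)$ in $\B^\beta_{r,2}\times\B^{\beta-1}_{r,2}$.
\end{itemize}

\noindent
\textup{(ii)}
The solution norm in the May 2025 version of \cite{IkInWa25} contains
$\|u(t)\|_{\dot B^s_{2,2}}$ with the growing weight
$\langle t\rangle^{\frac s2-\frac n2(\frac12-\frac1r)}$. The global argument
there uses a bound for the linear solution in this norm that is uniform in
time. We show in Appendix~\ref{app} that no such bound holds for $r>2$. This
decay is not part of the theorems of \cite{IkInWa25}, and our proof leaves the
$\dot B^s_{2,2}$ norm unweighted.
\end{remark}

The proof rests on the choice of one exponent,
\begin{equation}\label{eq:m}
 m:=\max\{r,\ 2(p-1),\ n(p-1)\},\qquad
 \theta:=\frac{n(p-1)}{m}\in(0,1].
\end{equation}
Conditions (i) and (ii) together say exactly that
\begin{equation}\label{eq:s}
 s\ge n\left(\frac12-\frac1m\right).
\end{equation}
Hence at high frequencies the $\dot B^s_{2,2}$ norm dominates the $L^r$ and
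$L^m$ norms, and Plancherel's theorem is all that is required there. In every
norm that we use, multiplication by $p-1$ functions in $L^m$ costs $\theta$
derivatives. At high frequencies $\D(t)$ gains one derivative, which suffices
because $\theta\le1$. At low frequencies the cost becomes a decay factor
$\langle t\rangle^{-\theta/2}$, and the estimate closes with a beta integral.

The individual devices are known. A time-weighted auxiliary Lebesgue norm is
the method of Weissler \cite{We81} and Kato \cite{Ka84}. Measuring low
frequencies in $L^r$ with $r>2$ and high frequencies in $L^2$ is the approach
of Crin-Barat and Danchin \cite{CrDa} to partially dissipative hyperbolic
systems. The low frequency estimate in Proposition~\ref{prop:lin} is known from
\cite{IkInOkWa19,IkInWa25}, and we prove it in the manner of
\cite[Lemma 2.4]{BaChDa}. Lemma~\ref{lem:prod} is a product estimate of
classical type, which we prove by approximation with band-limited functions, an
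idea going back to Nikol'skii \cite{Ni75}. What is new is the choice of norms
that lets these devices prove both theorems at once.

Section~2 contains the linear estimates and the product estimate, and Section~3
proves Theorems~\ref{thm:lwp} and~\ref{thm:gwp}. The appendix justifies
Remark~\ref{rem:compare}\,(ii) and is not used in the proofs.

\subsection{Notations}\label{sec:not}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n,p,r,s$ and on
the cut-off functions. Also $\langle t\rangle:=(1+t^2)^{1/2}$ and
$\|\cdot\|_q:=\|\cdot\|_{L^q(\R^n)}$.

Fix a radial $\chi\in C_0^\infty(\R^n)$ with $0\le\chi\le1$ that equals $1$ for
$|\xi|\le1$ and $0$ for $|\xi|\ge2$. For $j\in\Z$ let $\Delta_{\le j}$ be the
Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and put
\[
 \Delta_{>j}:=1-\Delta_{\le j},\qquad
 \Delta_j:=\Delta_{\le j}-\Delta_{\le j-1}.
\]
The symbol of $\Delta_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Let
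$\mathcal S_h'$ be the set of tempered distributions $f$ with
$\|\Delta_{\le j}f\|_\infty\to0$ as $j\to-\infty$. Following \cite{BaChDa}, set
\[
 \|f\|_{\dot B^\sigma_{q,2}}
 :=\bigl\|\{2^{j\sigma}\|\Delta_jf\|_q\}_{j\in\Z}\bigr\|_{l^2},
 \qquad
 \B^\sigma_{q,2}:=\{f\in\mathcal S_h';\ \|f\|_{\dot B^\sigma_{q,2}}<\infty\}.
\]
Finally, $E:=\B^s_{2,2}\cap\B^0_{r,2}$, with the sum of the two norms.

\subsection{Basic facts on function spaces}
We use three textbook facts.
\begin{enumerate}
\item (Bernstein's inequality.) For $1\le q\le\tilde q\le\infty$ and $j\in\Z$,
\[
 \|\Delta_jf\|_{\tilde q}\lesssim2^{jn(1/q-1/\tilde q)}\|\Delta_jf\|_q,\qquad
 \|\Delta_{\le j}f\|_{\tilde q}\lesssim2^{jn(1/q-1/\tilde q)}\|f\|_q
\]
(\cite[Lemma 2.1]{BaChDa}). In particular, $\Delta_j$ and $\Delta_{\le j}$ are
uniformly bounded on $L^q$, and $L^q\subset\mathcal S_h'$ for $q<\infty$.
\item For $2\le q<\infty$, the space $\B^0_{q,2}$ is continuously embedded in
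$L^q$ (\cite[Theorem 2.40]{BaChDa}).
\item The space $E$ is complete (\cite[Theorem 2.25]{BaChDa}).
\end{enumerate}

\section{Preliminaries}
We begin with the action of $\D(t)$ on one dyadic block.

\begin{proposition}[Dyadic linear estimates]\label{prop:lin}
There is $c>0$ such that, for $t\ge0$ and $k\in\{0,1\}$,
\begin{alignat}{2}
 \|\Delta_j\partial_t^k\D(t)g\|_q&\lesssim e^{-c4^jt}\|\Delta_jg\|_q
 &\qquad&(j\le-3,\ 1\le q\le\infty),\label{eq:low}\\
 \|\Delta_j\partial_t^k\D(t)g\|_2&\lesssim e^{-ct}2^{j(k-1)}\|\Delta_jg\|_2
 &&(j\ge-2).\label{eq:high}
\end{alignat}
\end{proposition}

\begin{proof}
For $|\xi|\ge1/8$ we have $|\operatorname{Re}\omega|\le\omega_0:=\sqrt{15}/8<1/2$.
Therefore $|\cosh(t\omega)|\le e^{\omega_0t}$ and
$|\sinh(t\omega)/\omega|\le te^{\omega_0t}$. For $|\xi|\ge1$ we also have
$|\sinh(t\omega)/\omega|\le2/|\xi|$. Thus
$|\partial_t^kd(t,\xi)|\lesssim e^{-ct}|\xi|^{k-1}$ for $|\xi|\ge1/8$, and
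Plancherel's theorem gives \eqref{eq:high}.

Let $j\le-3$. Choose $\varphi\in C_0^\infty(\{1/4<|\eta|<3\})$ equal to $1$ for
$1/2\le|\eta|\le2$. Put $\xi=2^j\eta$ with $\eta\in\supp\varphi$, so that
$|\xi|\le3/8$. Then
\[
 \partial_t^kd=\frac{\lambda_+^ke^{t\lambda_+}-\lambda_-^ke^{t\lambda_-}}{2\omega},
 \qquad \lambda_\pm:=-\frac12\pm\omega,\qquad
 4^{-j}\lambda_+=\frac{|\eta|^2}{\lambda_-}.
\]
As functions of $\eta$, the quantities $1/\omega$, $\lambda_-$ and
$4^{-j}\lambda_+$ are bounded uniformly in $j$, and so is each of their
derivatives. The last two quantities are at most $-1/16$. Hence, for
$|\alpha|\le n$, the function
$h(\eta):=\varphi(\eta)\,\partial_t^kd(t,2^j\eta)$ satisfies
\[
 |\partial_\eta^\alpha h|\lesssim(1+4^jt)^ne^{-4^jt/16}+(1+t)^ne^{-t/16}
 \lesssim e^{-4^jt/32}.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
 \|\mathcal F^{-1}[h(2^{-j}\cdot)]\|_1=\|\mathcal F^{-1}h\|_1
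 \lesssim\sum_{|\alpha|\le n}\|\partial^\alpha h\|_2\lesssim e^{-4^jt/32}.
\]
Since $h(2^{-j}\xi)=\partial_t^kd(t,\xi)$ on the support of the symbol of
$\Delta_j$, Young's inequality gives \eqref{eq:low}.
\end{proof}

From now on the assumptions of Theorem~\ref{thm:lwp} are in force, and $m$ and
$\theta$ are given by \eqref{eq:m}.

\begin{definition}\label{def:norm}
Let $a:=\frac n2\left(\frac1r-\frac1m\right)\ge0$. For $t\ge0$ and $j\in\Z$, put
\begin{gather*}
 N_j(f,t):=2^{js}\|\Delta_jf\|_2+\|\Delta_jf\|_r
 +\langle t\rangle^a\|\Delta_jf\|_m,\\
 \|f\|_{E_t}:=\bigl\|\{N_j(f,t)\}_{j\in\Z}\bigr\|_{l^2}.
\end{gather*}
For $T\in(0,\infty]$, let $X(T)$ be the space of $u\in C([0,T);E)$ with
\[
 \|u\|_{X(T)}:=\sup_{0\le t<T}\|u(t)\|_{E_t}<\infty.
\]
\end{definition}

Bernstein's inequality and \eqref{eq:s} give
\begin{alignat}{2}
 \|\Delta_jf\|_m&\lesssim4^{ja}\|\Delta_jf\|_r&\qquad&(j\in\Z),\label{eq:B1}\\
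 N_j(f,t)&\lesssim\langle t\rangle^a2^{js}\|\Delta_jf\|_2&&(j\ge-2).\label{eq:B2}
\end{alignat}
It follows that $\|f\|_E\lesssim\|f\|_{E_t}\lesssim\langle t\rangle^a\|f\|_E$,
so $X(T)$ is a Banach space. By fact (2),
\begin{equation}\label{eq:emb}
 \|f\|_{\dot B^s_{2,2}}+\|f\|_r+\langle t\rangle^a\|f\|_m\lesssim\|f\|_{E_t}
 \qquad(f\in E).
\end{equation}

\begin{lemma}\label{lem:lin}
There is $c>0$ such that, for $g\in\mathcal S_h'$, $k\in\{0,1\}$ and
$0\le\tau\le t$,
\begin{equation}\label{eq:N}
 N_j\bigl((\partial_t^k\D)(t-\tau)g,\,t\bigr)\lesssim
 \begin{cases}
 e^{-c4^j(t-\tau)}N_j(g,\tau)&(j\le-3),\\
 e^{-c(t-\tau)}\langle\tau\rangle^a2^{j(s+k-1)}\|\Delta_jg\|_2&(j\ge-2).
 \end{cases}
\end{equation}
If the right-hand side for $t=\tau=0$ is square summable in $j$, then
$\partial_t^k\D(\cdot)g\in C([0,\infty);E)$.
\end{lemma}

\begin{proof}
Note that $\langle t\rangle^a\lesssim\langle\tau\rangle^a+(t-\tau)^a$. For
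$j\ge-2$, combine this with \eqref{eq:B2} and \eqref{eq:high}. For $j\le-3$,
use \eqref{eq:low} with $q=2,r,m$, together with the following consequence of
\eqref{eq:B1}:
\[
 \langle t\rangle^a\|\Delta_jg\|_m\lesssim
 \langle\tau\rangle^a\|\Delta_jg\|_m+\bigl(4^j(t-\tau)\bigr)^a\|\Delta_jg\|_r.
\]
In both cases the extra power is absorbed by the exponential after halving $c$.
This proves \eqref{eq:N}.

The symbol $d$ is smooth. So, on distributions with spectrum in a fixed ball,
$\partial_t^k\D(t)$ is convolution with a kernel that depends continuously on
$t$ in $L^1$. Consequently $\partial_t^k\D(t)g\in\mathcal S_h'$, and each block
$\Delta_j\partial_t^k\D(t)g$ is continuous in $t$ with values in $L^2\cap L^r$.
Continuity in $E$ follows by dominated convergence in $j$, with the majorant
given by \eqref{eq:N} for $\tau=0$.
\end{proof}

The next lemma is the only product estimate that we need.

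\begin{lemma}[Product estimate]\label{lem:prod}
Let $f_1,\dots,f_p\in L^m$ and $F:=f_1\cdots f_p$. Then $F\in\mathcal S_h'$, and
\begin{align}
 \|\Delta_jF\|_q&\lesssim2^{j\theta}\|f_1\|_q\prod_{l\ge2}\|f_l\|_m
 \qquad(j\in\Z,\ 2\le q<\infty),\label{eq:P1}\\
 \|F\|_{\dot B^{s-\theta}_{2,2}}&\lesssim
 \sum_{i=1}^p\|f_i\|_{\dot B^s_{2,2}}\prod_{l\ne i}\|f_l\|_m.\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
Since $m\ge2(p-1)\ge p$, we have $F\in L^{m/p}\subset\mathcal S_h'$ and
$\frac1{q_0}:=\frac1q+\frac{p-1}{m}\le1$. Bernstein's inequality gives
$\|\Delta_jF\|_q\lesssim2^{j\theta}\|F\|_{q_0}$, and \eqref{eq:P1} follows from
H\"older's inequality.

Fix an integer $J$ with $2^J>4p$. The product $\prod_i\Delta_{\le j-J}f_i$ has
spectrum in $|\xi|\le p\,2^{j-J+1}<2^{j-1}$, so $\Delta_j$ annihilates it.
Subtracting it from $F$ and telescoping, we obtain
\[
 \Delta_jF=\sum_{i=1}^p\Delta_j\Bigl[(\Delta_{>j-J}f_i)
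 \prod_{l<i}\Delta_{\le j-J}f_l\prod_{l>i}f_l\Bigr].
\]
Apply \eqref{eq:P1} with $q=2$ to each term and write
$\Delta_{>j-J}=\sum_{\nu>j-J}\Delta_\nu$. This gives
\[
 2^{j(s-\theta)}\|\Delta_jF\|_2\lesssim\sum_{i=1}^p
 \Bigl(\sum_{\nu>j-J}2^{(j-\nu)s}\,2^{\nu s}\|\Delta_\nu f_i\|_2\Bigr)
 \prod_{l\ne i}\|f_l\|_m.
\]
As $s>0$, Young's inequality for convolutions on $\Z$ yields \eqref{eq:P2}.
\end{proof}

\section{Local and global existence}
The two preceding lemmas combine into one estimate for the integrand in
\eqref{eq:sol}. With $c$ as in Lemma~\ref{lem:lin}, put
\[
 K(t,\tau):=\langle t-\tau\rangle^{-\theta/2}\langle\tau\rangle^{-(p-1)a}
 +e^{-c(t-\tau)}.
\]

\begin{lemma}\label{lem:Duha}
The map $(t,f_1,\dots,f_p)\mapsto\D(t)(f_1\cdots f_p)$ is continuous from
$[0,\infty)\times E^p$ to $E$, and
\begin{equation}\label{eq:key}
 \|\D(t-\tau)(f_1\cdots f_p)\|_{E_t}\lesssim
 K(t,\tau)\prod_{i=1}^p\|f_i\|_{E_\tau}\qquad(0\le\tau\le t).
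\end{equation}
\end{lemma}

\begin{proof}
Let $F=f_1\cdots f_p$ and
$A:=\langle\tau\rangle^{-(p-1)a}\prod_i\|f_i\|_{E_\tau}$. By \eqref{eq:emb},
\eqref{eq:P2}, and \eqref{eq:P1} with $q=r$ and $q=m$,
\begin{equation}\label{eq:F}
 \|F\|_{\dot B^{s-\theta}_{2,2}}\lesssim A,\qquad
 N_j(F,\tau)\lesssim2^{j\theta}A\quad(j\in\Z).
\end{equation}
We insert these bounds into \eqref{eq:N} with $k=0$. Since $\theta>0$, the
blocks $j\le-3$ contribute at most a constant times
\[
 A\sum_{j\le-3}2^{j\theta}e^{-c4^j(t-\tau)}
 \lesssim\langle t-\tau\rangle^{-\theta/2}A.
\]
Here we used that $\sum_{j\le-3}2^{j\theta}$ is finite and that
$\sum_{j\in\Z}(4^j\sigma)^{\theta/2}e^{-c4^j\sigma}$ is bounded for $\sigma>0$.
Since $\theta\le1$ and $p\ge2$, the blocks $j\ge-2$ contribute at most a
constant times
\[
 e^{-c(t-\tau)}\langle\tau\rangle^a\|F\|_{\dot B^{s-\theta}_{2,2}}
 \lesssim e^{-c(t-\tau)}\prod_i\|f_i\|_{E_\tau}.
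\]
This proves \eqref{eq:key}. In particular, the case $\tau=0$ gives
\begin{equation}\label{eq:unif}
 \|\D(t)(f_1\cdots f_p)\|_E\lesssim\prod_i\|f_i\|_E\qquad(t\ge0).
\end{equation}
For fixed $f_1,\dots,f_p$, the function $\D(\cdot)F$ is continuous in $E$ by
\eqref{eq:F} and Lemma~\ref{lem:lin}. Joint continuity follows from
multilinearity and \eqref{eq:unif}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:lwp} and \ref{thm:gwp}]
\textbf{(Step 1)} We set up the contraction. For $u\in C([0,T);E)$, let
$\Psi(u)(t)$ be the right-hand side of \eqref{eq:sol}. Apply
Lemma~\ref{lem:lin} with $\tau=0$ to $u_0$ and $u_1$. By \eqref{eq:B1}, and
because $2^{js}\le2^{j(s-1)}$ for $j\le-3$ and $2^{j(s-1)}\lesssim2^{js}$ for
$j\ge-2$, the linear part $\Psi(0)$ belongs to $X(\infty)$ and
\[
 \|\Psi(0)\|_{X(\infty)}\le C_0\|(u_0,u_1)\|_Z=:M/2.
\]
By Lemma~\ref{lem:Duha}, the integrand in \eqref{eq:sol} is a continuous
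$E$-valued function of $(t,\tau)$ on $0\le\tau\le t<T$. Hence the integral
exists as a Riemann integral in $E$, and $\Psi(u)\in C([0,T);E)$.

Let $\|u\|_{X(T)},\|v\|_{X(T)}\le M$. From \eqref{eq:key} and the identity
\begin{equation}\label{eq:diff}
 u^p-v^p=\sum_{i=0}^{p-1}(u-v)u^iv^{p-1-i}
\end{equation}
we obtain
\begin{gather*}
 \|\Psi(u)-\Psi(v)\|_{X(T)}\le C_1\kappa(T)M^{p-1}\|u-v\|_{X(T)},\\
 \text{where}\quad\kappa(T):=\sup_{0\le t<T}\int_0^tK(t,\tau)\,d\tau.
\end{gather*}
The constants $C_0$ and $C_1$ do not depend on $T$ or on the data. Suppose that
\begin{equation}\label{eq:small}
 C_1\kappa(T)M^{p-1}\le1/2.
\end{equation}
Taking $v=0$ shows that $\Psi$ maps the closed ball of radius $M$ in $X(T)$
into itself. It is a contraction on that ball, and its fixed point is a
solution.

\smallskip\noindent
\textbf{(Step 2)} We verify \eqref{eq:small}. Since $\kappa(T)\le2T$, it holds
for arbitrary data when $T$ is small. This gives the existence in
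Theorem~\ref{thm:lwp}. Under \eqref{eq:crit} we have
\[
 (p-1)a=\frac{n(p-1)}{2r}-\frac\theta2\ge1-\frac\theta2,
\]
and therefore, for every $t>0$,
\[
 \int_0^tK(t,\tau)\,d\tau
 \le\int_0^t(t-\tau)^{-\theta/2}\tau^{\theta/2-1}\,d\tau+\frac1c
 =B\Bigl(1-\frac\theta2,\frac\theta2\Bigr)+\frac1c,
\]
where $B$ is the beta function. Thus $\kappa(\infty)<\infty$, and
\eqref{eq:small} holds with $T=\infty$ when $\varepsilon_0$ is small. This
gives the existence in Theorem~\ref{thm:gwp}.

\smallskip\noindent
\textbf{(Step 3)} For uniqueness, let $u,v\in C([0,T);E)$ be solutions with the
same data, and let $T'<T$. Both are bounded in $E$ on $[0,T']$. By
\eqref{eq:unif} and \eqref{eq:diff}, there is a constant $C$ with
\[
 \|u(t)-v(t)\|_E\le C\int_0^t\|u(\tau)-v(\tau)\|_E\,d\tau\qquad(0\le t\le T').
\]
Gronwall's lemma gives $u=v$ on $[0,T']$, and hence on $[0,T)$.
\end{proof}

\appendix
\section{Proof of the statement in Remark \ref{rem:compare}\,(ii)}\label{app}
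Let $r>2$ and $t\ge16$. We construct a nonzero real $g\in\mathcal S(\R^n)$ with
spectrum in $|\xi|\le1/4$ such that
\begin{equation}\label{eq:nodecay}
 \|(\D(t)+\partial_t\D(t))g\|_{\dot B^s_{2,2}}\ge\frac1{2e^2}\|g\|_E.
\end{equation}
The left-hand side is the norm of the linear solution with data $(g,0)$. These
data have no high frequency part, so their norm in the sense of
\cite{IkInWa25} is $\|g\|_E$. Thus \eqref{eq:nodecay} rules out any decay rate
in $\dot B^s_{2,2}$ that is uniform in the data.

Take a nonzero real $\phi\in\mathcal S(\R^n)$ with spectrum in
$\frac12t^{-1/2}\le|\xi|\le t^{-1/2}$, and let
$g:=\sum_{i=1}^N\phi(\cdot-iRe_1)$, where $e_1$ is a unit vector. Only finitely
many $\Delta_j\phi$ are nonzero, and
$\|\Delta_jg\|_q\to N^{1/q}\|\Delta_j\phi\|_q$ as $R\to\infty$ for $q=2,r$.
Since $r>2$, choosing first $N$ and then $R$ large gives
$\|g\|_{\dot B^0_{r,2}}\le\|g\|_{\dot B^s_{2,2}}$. On the spectrum of $g$ we
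have $0<2\omega\le1$, and so
\[
 d+\partial_td=e^{-t/2}\Bigl(\cosh(t\omega)+\frac{\sinh(t\omega)}{2\omega}\Bigr)
 \ge e^{-t(1/2-\omega)}\ge e^{-2t|\xi|^2}\ge e^{-2}.
\]
Now \eqref{eq:nodecay} follows from Plancherel's theorem.

\end{document}
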